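# The exact rope-length for sweeping $x$-monotone pseudolines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Chambers, Kostitsyna and Rote showed that every arrangement of $n$ $x$-monotone pseudolines can be swept by a rope with at most $2n-2$ edges, and that about $7n/4$ edges are sometimes needed. We close this gap: the worst-case rope-length is exactly $\lfloor (7n-5)/4\rfloor$.

## 1. Introduction

Let $\mathcal A$ be an arrangement of $n$ $x$-monotone curves, any two of which meet exactly once and cross there. Add points $s$ and $t$ at the far left and far right. A *rope* is an $x$-monotone path from $s$ to $t$ along edges of $\mathcal A$, and its *length* is its number of edges. If a rope contains the bottom chain of an inner face, a *flip* replaces that chain by the top chain of the face.

A *sweep* is a sequence of flips from the lower envelope of $\mathcal A$ to its upper envelope. Its *rope-length* is the maximum length of its ropes. Let $w(\mathcal A)$ be the minimum rope-length of a sweep, and let $w(n)$ be the maximum of $w(\mathcal A)$ over all arrangements of $n$ curves.

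**Previous results.** Biedl, Chambers, Kostitsyna and Rote [1] proved the following.

* $w(n)\le 2n-2$. Their sweep always flips the leftmost available face, a rule also used by Alvarez and Seidel [2].
* $w(n)\ge (7n-5)/4$ for $n\equiv 3\pmod 4$.
* By exhaustive computation over simple arrangements [1, Table 1], the worst-case rope-lengths for $n=2,\dots,9$ are $2,4,5,7,9,11,12,14$.

I know of no later improvement of either bound.

**Theorem.** *For every $n\ge2$,*
$$w(n)\;=\;2n-2-\left\lfloor \frac n4\right\rfloor\;=\;\left\lfloor\frac{7n-5}{4}\right\rfloor .$$
*The maximum is attained by arrangements of straight lines.*

The main new result is the upper bound, which lowers the leading constant from $2$ to the optimal $7/4$. Sections 3–6 give a self-contained proof for all $n\ge9$. For $n\le8$ we use the values from [1] quoted above. Section 7 adapts the construction of [1] to give the matching lower bound in every residue class modulo 4.

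**Idea of the upper bound.** There are two greedy sweeps, left-first and right-first. If both are too long, then about half of the curves, or more, appear on one upper envelope, and both sweeps run along it. We then use a third sweep. It passes through a rope that follows this envelope up to a middle curve $c$ and then stays on $c$.

## 2. Conventions

We call the curves *lines* and regard them as graphs of continuous functions on $\mathbb R$. They are numbered $1,\dots,n$ from top to bottom at the far left. Inequalities between lines always compare these numbers. For $i<j$, line $j$ is below line $i$ to the left of their crossing and above it to the right. The abscissa of the crossing is $x(i,j)$.

"Above" and "below" are strict unless we say "weakly". Ropes are compared pointwise. A *vertex* is a crossing, so the length of a rope is its number of vertices plus one.

We may assume that no three lines are concurrent. Indeed, replace each multiple crossing by simple crossings inside a small box. Contracting the boxes maps a sweep of the new arrangement to a sweep of the old one, with some repeated ropes, and does not increase any length. Reflections in a horizontal or vertical axis also preserve $w(\mathcal A)$.

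Faces are open. The two chains of an inner face $F$ run from $s_F$ to $t_F$, where possibly $s_F=s$ or $t_F=t$. We regard the upper envelope of $\mathcal A$ as the bottom chain of the top face. A face is determined by the set of lines below it, and its bottom chain is a subpath of the upper envelope of that set.

Faces of a subarrangement are called *cells*. A line meets a cell in an interval, because being on a given side of another line restricts the abscissa to a half-line.

A line *appears* on a path if it contains an edge of the path. We use two elementary facts.

**(E)** Lines appear on an upper envelope in increasing order, and on a lower envelope in decreasing order. Let $i<j<k$ belong to a set of lines. If $j$ appears on the upper envelope of the set, then $x(i,j)<x(j,k)$. If $j$ appears on its lower envelope, then $x(i,j)>x(j,k)$. Consequently, at most two lines appear both on the upper envelope of one set and on the lower envelope of another.

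**(O)** A set of faces is the set of faces below a rope exactly when it contains the bottom face, omits the top face, and contains the face below an edge whenever it contains the face above that edge. If two such sets differ by one face, their ropes differ by a flip. This is the correspondence between sweeps and topological orders in [1, Lemma 1].

## 3. The greedy sweeps

This section describes the sweep of [1] in terms of envelopes.

Let $f$ be an edge on a line $\sigma$. The *left-first rope* $\lambda_f$ contains $f$. To the left of $f$ it follows the upper envelope of the lines weakly below $f$. To the right of $f$ it follows the lower envelope of the lines weakly above $f$.

Fix the abscissa $\xi$ of an interior point of $f$. We call $\xi$ the *pivot* and $\sigma$ the *pivot line*. The *cup* is the set of lines appearing on $\lambda_f$ to the left of $\xi$, and the *cap* is the set appearing to the right. For any rope $\tau$, let $S(\tau)$ be the set of lines appearing on it. A vertex of a rope is a *turn* if the rope changes lines there, and is *straight* otherwise.

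**Lemma 1.** *Let $\tau=\lambda_f$.*

(a) *Cup lines are weakly below $\tau$ on $(-\infty,\xi]$, and cap lines are weakly above $\tau$ on $[\xi,\infty)$. The cup and cap share only $\sigma=\max S(\tau)$, and $\tau$ has $|S(\tau)|-1$ turns.*

(b) *Of two cup lines, the smaller appears on $\tau$ to the left of their crossing and the larger to the right. For two cap lines the order is reversed. In particular, two cup lines cross to the left of $\xi$, and two cap lines cross to the right of $\xi$.*

(c) *A line that is above $\tau$ at $x$ is weakly above $\tau$ on $[x,\infty)$. If $x\le\xi$, it is above $\tau$ on all of $[x,\xi]$.*

(d) *At a straight vertex, the other line crosses $\tau$ from below to above. Each line does this at most once, and the lines $1$ and $\sigma$ never do.*

(e) *The rope enters every vertex to the left of $\xi$ by the upper incoming edge. If $e$ is $f$ or an earlier edge of $\tau$, then to the left of $e$ the rope is the upper envelope of the lines weakly below $e$.*

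*Proof.* Parts (a) and (b) follow from the definition and (E).

For (c), let $\ell$ be above $\tau$ at $x$. Suppose first that $x\le\xi$. Then $\ell$ is above $f$. So $\ell$ is above every line defining the left envelope both at $x$ and at $\xi$, and hence also in between. It is weakly above $\tau$ after $\xi$ by definition.

Now suppose that $x>\xi$. The claim is immediate if $\ell$ is weakly above $f$. Otherwise $\ell$ has crossed a line defining the right envelope from below, between $\xi$ and $x$. It then stays above that line.

Part (d) follows from (a) and (c), since line $1$ crosses no line from below.

For (e), entering a vertex by the lower edge would contradict (c) for the other line at that vertex. By (c), the lines weakly below $e$ are weakly below $\tau$ to the left of $e$. By (a), they include every line appearing there. ∎

**Lemma 2.** *The left-first ropes form a sweep. Let $F$ be an inner face, and let $B$ and $T$ be the sets of lines below and above it. The rope just before the flip of $F$ follows the upper envelope of $B$ up to $t_F$, and then the lower envelope of $T$. The rope just after the flip switches between the same two envelopes at $s_F$.*

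*Proof.* Define the successor $f'$ of an edge $f$ as follows.

* If $f$ is the upper incoming edge of a vertex, let $f'$ be the lower outgoing edge. Both lie on one line, and the other line through the vertex passes from below it to above it. Hence $\lambda_{f'}=\lambda_f$.
* If $f$ is the last edge of the bottom chain of an inner face $F$, let $f'$ be the first edge of its top chain. Then $\lambda_f$ and $\lambda_{f'}$ are the two ropes in the statement. They differ by the flip of $F$.

Every edge except the last edge of the upper envelope has exactly one successor, and distinct edges have distinct successors. There is no cycle, since each step either raises the rope or keeps the rope and moves the edge to the right. So all edges form a single chain. The lower envelope is $\lambda_f$ for its first edge $f$, and the upper envelope is $\lambda_f$ for its last edge $f$. They are therefore the first and last ropes of the chain. ∎

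By Lemma 1(a,d), a left-first rope $\tau$ is either line $1$, which has length $n$, or has length at most
$$1+(|S(\tau)|-1)+(n-2)=n-2+|S(\tau)|. \tag{1}$$

*Right-first ropes* are defined by exchanging left and right. Their cap precedes their cup, and their pivot line is their smallest line. They satisfy (1) and the mirror images of Lemmas 1 and 2. Reflection in either a horizontal or a vertical axis exchanges left-first and right-first ropes.

## 4. A third sweep

Fix an edge $e$ on a line $c$. Let $D$ be the set of lines weakly below $e$, and let $R$ be the set of the remaining lines, which we call *red*. Put
$$\rho=|\{\ell\in R:\ell<c\}|,\qquad d=|\{\ell\in D:\ell<c\}|,$$
so that $c=\rho+d+1$. Let $M$ be the set of lines appearing on the upper envelope of $D$, and put $g=|D\setminus M|$.

Let $U$ be the upper envelope of $\{\ell\in D:\ell\le c\}$. This rope follows the upper envelope of $D$ up to $e$, and then follows $c$. We sweep the two sides of $U$ separately.

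### Above $U$

**Lemma 3.** *Suppose that $|S(\tau)|\le N$ for every left-first rope $\tau$. Then one can flip from $U$ to the upper envelope of $\mathcal A$ using ropes of length at most*
$$\max\{n,\;n-2+N+\rho-d\}.$$

*Proof.* We have $\lambda_e\le U$, with equality up to the right end of $e$. Let $\tau$ run through the left-first sweep from $\lambda_e$ onwards. By (O), the ropes $\hat\tau=\max(\tau,U)$ lead by flips from $U$ to the upper envelope, once repetitions are dropped.

Fix such a $\tau$, with pivot line $\sigma$. If $c$ is never above $\tau$, put $z=t$. Otherwise let $z$ be the first vertex of $\tau$ immediately after which $c$ is above $\tau$. Since $\tau\ge\lambda_e$, the point $z$ is the right end of $e$ or lies further right. Up to $z$ we have $\hat\tau=\tau\ge U$. From $z$ on, $\hat\tau$ follows $c$, by Lemma 1(c).

The vertices of $\hat\tau$ are of three types:

1. turns of $\tau$ before $z$;
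2. straight vertices of $\tau$ before $z$;
3. vertices on $c$ from $z$ on, including $z$ if $z\neq t$.

There are at most $N-1$ vertices of type 1. Charge a vertex of type 2 to the line that crosses $\tau$ there, and a vertex of type 3 to the line that crosses $c$ there. Each line receives at most one charge of each type. Moreover:

* A line $\ell\in D$ with $\ell\le c$ is not charged. It is weakly below $\tau$ up to $z$, and it does not cross $c$ to the right of $e$.
* Each of the $\rho$ red lines smaller than $c$ is charged at most twice.
* Each of the $n-c$ lines larger than $c$ is charged at most once. After a charge of type 2 it is above $\tau$, and hence already above $c$.

Thus $\hat\tau$ has length at most
$$N+2\rho+n-c=n-1+N+\rho-d.$$
We are done unless all these estimates are tight, so assume that they are. Then $|S(\tau)|=N$, all turns of $\tau$ precede $z$, every red line smaller than $c$ has both charges, and every line larger than $c$ has a charge. Recall that $\sigma$ has no charge of type 2.

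Suppose $z=t$. There are no charges of type 3, so $\rho=0$ and $\sigma\le c$. Hence $N\le\sigma\le c$, and the length $N+n-c$ is at most $n$.

Suppose $z\ne t$. Then $\tau$ passes straight through $z$ along a red line $r<c$ and stays on $r$. Since $r$ has a charge of type 2, we have $r\ne\sigma$. So the pivot precedes the edge by which $\tau$ enters $z$. On that edge $\sigma$ is above $\tau$, and $\tau$ is above $c$. If $\sigma<c$, it follows that $\sigma$ is red, yet it lacks a charge of type 2. If $\sigma>c$, it has crossed $c$ before $z$ and has no charge at all. Both cases contradict tightness. ∎

### Below $U$

Order the cells of the subarrangement $D$ by its own left-first sweep, with the bottom cell first and the top cell last. For a cell $K$ other than the top cell, let $\tau_K^-$ and $\tau_K^+$ be the ropes of that sweep just before and just after the flip of $K$. For the bottom cell, let $\tau_K^-$ be empty and let $\tau_K^+$ be the lower envelope of $D$.

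**Lemma 4.** *At most $|D|+g+1$ crossings of two lines of $D$ lie on $\tau_K^-\cup\tau_K^+$.*

*Proof.* We work in the subarrangement $D$. Its lower envelope has at most $|D|-1$ vertices, so assume that $K$ is an inner cell. Let $B$ and $T$ be the sets of lines below and above $K$. By Lemma 2, $\tau_K^-\cup\tau_K^+=P\cup Q$, where $P$ is the upper envelope of $B$ up to $t_K$, and $Q$ is the lower envelope of $T$ from $s_K$ on.

Give one token to each line appearing on $P$ or $Q$. The vertices of $P\cup Q$ with both lines in $B$, or both in $T$, are the turns of $P$ and $Q$. Their number is two less than the number of these tokens.

Every other vertex of $P\cup Q$ has one line in $B$ and one in $T$. If it lies on $P$ at or before $s_K$, give a token to its line in $T$. Otherwise it lies on $Q$ at or after $t_K$, and we give a token to its line in $B$.

To the left of $K$, a line of $T$ crosses lines of $B$ only from below, so it meets their upper envelope at most once. Symmetrically, to the right of $K$, a line of $B$ meets the lower envelope of $T$ at most once. So every line has at most two tokens.

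We claim that at most three lines of $M$ have two tokens. By (E), at most two lines of $M$ appear on $Q$. Now let $a\in M\cap B$ have two tokens. Then $a$ appears on $P$, and it crosses some $h\in T$ at or after $t_K$, so $h<a$. For every $b\in B$ with $b>a$, fact (E) gives $x(h,a)<x(a,b)$, because $a\in M$. Thus $b$ is below $a$ over the whole range of $P$. So $a$ is the last line appearing on $P$, and the claim follows.

There are therefore at most $2g+|M|+3=|D|+g+3$ tokens, and at most $|D|+g+1$ vertices. ∎

Let $r_K$ be the number of red lines that meet the cell $K$.

**Lemma 5.** *One can flip from the lower envelope of $\mathcal A$ to $U$ so that the following holds. Every rope is associated with a cell $K$ of $D$ below $U$, and has length at most*
$$n+2+g+r_K+\rho.$$
*If $K$ is below the line $\min D$, the length is at most $n+2+g+r_K$.*

*Proof.* Let $x_0$ be the abscissa of an interior point of $e$. Cut each red line at $x_0$ into a left and a right half. At $x_0$ every red line is above all of $D$. So its left half crosses lines of $D$ upwards, and its right half crosses them downwards. At most one of its halves meets a given cell below $U$, because a line meets a cell in an interval.

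*The order of the faces.* The rope $U$ is the left-first rope of the subarrangement $D$ defined by the edge containing $e$. So the cells below $U$ form an initial segment of the order of cells. We process them in this order.

For a cell $K$, list the red lines meeting $K$ as $\ell_1,\ell_2,\dots$ as follows:

* first those whose left half meets $K$, in increasing order;
* then those whose right half meets $K$, in decreasing order.

Give each face of $\mathcal A$ inside $K$ a binary word whose $j$th letter is $1$ if the face is above $\ell_j$, and $0$ otherwise. These words are distinct. Process the faces inside $K$ in increasing lexicographic order of their words.

The face below an edge always precedes the face above it. By (O), this order defines a sequence of flips from the lower envelope to $U$.

*The length of a rope.* Let $\tau$ be the rope just after a face $G\subseteq K$ has been processed. Then $\tau\subseteq\tau_K^-\cup\tau_K^+\cup K$ and $\tau\le\tau_K^+\le U$. By Lemma 4, at most $|D|+g+1$ vertices of $\tau$ involve no red line.

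Charge a vertex of $\tau$ with exactly one red line to that line. A vertex of $\tau$ with two red lines lies in $K$; charge it to the line that comes later in the list for $K$.

To bound the charges, give each edge of a red line a sign. The sign is $-$ if its cell precedes $K$, and $+$ if its cell follows $K$. For an edge of $\ell_j$ inside $K$, the two adjacent faces have the same first $j-1$ letters. Its sign is $-$, $0$ or $+$ according as this prefix is lexicographically smaller than, equal to, or larger than the corresponding prefix for $G$.

Both faces at a $-$ edge are below $\tau$, and both faces at a $+$ edge are above $\tau$. Consider a vertex of $\tau$ charged to $\ell$, and the two edges of $\ell$ at it. They cannot have the same nonzero sign, since then all four faces at the vertex would be on one side of $\tau$. They cannot both have sign $0$, since the cell or the prefix changes at the vertex. So **every charge to $\ell$ occurs at a change of sign along $\ell$.**

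Along a left half, the sign is nondecreasing. Indeed, crossing a line of $D$ upwards leads to a later cell. Inside $K$, any earlier line in the list that it crosses also meets $K$ with its left half. That line is therefore smaller and is crossed upwards, which increases the prefix. In the same way, the sign is nonincreasing along a right half.

Hence a half receives at most two charges if it meets $K$, and at most one otherwise. The right half of a red line larger than $c$ is above $U$ and receives none. So there are at most $|R|+\rho+r_K$ charges, and $\tau$ has length at most
$$1+(|D|+g+1)+|R|+\rho+r_K=n+2+g+r_K+\rho .$$

Finally, the line $\min D$ is itself a left-first rope of $D$. If $K$ is below it, then $\tau$ is weakly below it. Every red line has one half entirely above $\min D$, and this half receives no charge. So there are at most $|R|+r_K$ charges in this case. ∎

## 5. When both greedy sweeps fail

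In this section and the next, let
$$n\ge9,\qquad q=\lfloor n/4\rfloor,\qquad W=2n-2-q.$$
Then $q\ge2$, $n\ge4q$ and $n\ge3q+3$. Assume that the left-first and right-first sweeps both have rope-length greater than $W$.

Choose a left-first rope $\pi$ and a right-first rope $\pi'$, each with as many lines as possible. Write
$$S=S(\pi),\qquad S'=S(\pi'),\qquad |S|=n-\delta,\qquad |S'|=n-\delta'.$$
By (1),
$$\delta,\delta'\le q-1,\qquad |S\cap S'|\ge n-2q+2\ge\max\{7,\,2q+2\}. \tag{2}$$

We write $\mathrm{cup},\mathrm{cap},\sigma,\xi$ for the data of $\pi$, and use primes for those of $\pi'$. Choose the pivots to be distinct. After reflecting in a horizontal axis and renaming the ropes if necessary, we have $\xi'<\xi$. Reflection in a vertical axis exchanges the roles of the two ropes and preserves this condition. Below, "by symmetry" refers to this reflection.

Two lines of $\mathrm{cap}$ cross to the right of $\xi$, and two lines of $\mathrm{cap}'$ cross to the left of $\xi'$. Hence
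$$|\mathrm{cap}\cap\mathrm{cap}'|\le1. \tag{3}$$

**Lemma 6.** *The ropes $\pi$ and $\pi'$ share an edge that has an interior point with abscissa in $(\xi',\xi)$.*

*Proof.* We first show that $\mathrm{cup}\cap(\mathrm{cap}'\setminus\{\sigma'\})$ has at most one element. Suppose it contains $u<v$, so that $\sigma'<u<v$.

At $\xi'$, the line $u$ is weakly above $\pi'$ and weakly below $\pi$, while $\sigma'$ is on $\pi'$. So $\sigma'$ is weakly below $\pi$ at $\xi'$. By Lemma 1(c), it is weakly below $\pi$ on all of $(-\infty,\xi']$. By Lemma 1(b), $x(u,v)<\xi'$, and $u$ appears on $\pi$ to the left of $x(u,v)$. There $u$ is above $\sigma'$, so $x(\sigma',u)<x(u,v)$. This contradicts (E), since $\sigma',u,v\in\mathrm{cap}'$.

By symmetry, $(\mathrm{cap}\setminus\{\sigma\})\cap\mathrm{cup}'$ also has at most one element. These two sets, together with $\mathrm{cap}\cap\mathrm{cap}'$ and $\mathrm{cup}\cap\mathrm{cup}'$, cover $S\cap S'$. By (2) and (3), there are four lines $a_1<a_2<a_3<a_4$ in $\mathrm{cup}\cap\mathrm{cup}'$. All their crossings have abscissas in $(\xi',\xi)$, and on this interval all four are weakly below both ropes.

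Suppose the lemma is false. Then any common point of the ropes over $(\xi',\xi)$ is a vertex at which they share no edge. By Lemma 1(e) and its mirror image, $\pi$ enters this vertex by the upper edge and $\pi'$ leaves it by the upper edge. So $\pi$ passes from above $\pi'$ to below $\pi'$ there. Consequently there is $x_1\in[\xi',\xi]$ such that $\pi$ is above $\pi'$ on $(\xi',x_1)$ and below $\pi'$ on $(x_1,\xi)$.

The line $a_2$ appears on $\pi$ between $x(a_1,a_2)$ and $x(a_2,a_3)$, and it is weakly below $\pi'$ there. Hence $x(a_2,a_3)>x_1$. Likewise, $a_3$ appears on $\pi'$ between $x(a_2,a_3)$ and $x(a_3,a_4)$, and it is weakly below $\pi$ there. Hence $x(a_2,a_3)<x_1$, a contradiction. ∎

Let $e_0$ be such a common edge, and let $F$ be the face above it, possibly the top face. Let $D$ and $R$ be the sets of lines below and above $F$. Let $E$ be the upper envelope of $D$, let $M$ be the set of lines appearing on $E$, and put $g=|D\setminus M|$. This agrees with the notation of Section 4 for every edge $e$ of the bottom chain of $F$.

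Let $b^-$ and $b^+$ be the first and last lines of that chain. Put $\varepsilon^-=0$ if $b^-=\min D$, and $\varepsilon^-=1$ otherwise. Put $\varepsilon^+=0$ if $b^+=\max D$, and $\varepsilon^+=1$ otherwise.

**Lemma 7.**

(i) $g+|R|+\varepsilon^-+\varepsilon^+\le\delta+\delta'+1$.

(ii) *Some line $c$ on the bottom chain of $F$ has at least $q$ smaller lines and at least $q$ larger lines in $D$.*

*Proof.* We establish three claims.

*Claim A: at most one line of $R$ belongs to $S\cap S'$.*

By Lemma 1(a), both cups are contained in $D$. So such a line lies in both caps, and (3) applies.

*Claim B: $D\cap S\cap S'\subseteq M$.*

Let $c_0\in M$ be the line of $e_0$; it belongs to both cups. Suppose $\ell\in D\cap S$ and $\ell<c_0$. Then $\ell$ is below $c_0$ from $e_0$ onwards, so it is below $\pi$ at $\xi$. Hence $\ell$ is a cup line and appears on $\pi$ before $e_0$. There $\pi$ coincides with $E$ by Lemma 1(e), so $\ell\in M$. The case $\ell>c_0$ follows by symmetry, using $S'$.

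*Claim C: the set $M^+=\{\ell\in M:\ell\ge b^+\}$ contains at most one line of $\mathrm{cup}$ and at most one line of $\mathrm{cap}$.*

Let $u<v$ be in $M^+$. Then $b^+$ is not the last line of $E$, so the bottom chain of $F$ ends at a vertex $t_F$, where $b^+$ crosses a line $r\in R$. Since $r$ is above $\pi$ at $e_0$, it stays weakly above $\pi$ by Lemma 1(c). To the right of $t_F$, the line $b^+$ is above $r$, and hence above $\pi$.

The envelope $E$ passes straight through $t_F$ along $b^+$. So $u$ appears on $E$ somewhere to the right of $t_F$. At such a place, $u$ is weakly above $b^+$ and above $v$. Therefore $x(u,v)$ lies further right, and beyond $x(u,v)$ both $u$ and $v$ are weakly above $b^+$. So neither appears on $\pi$ to the right of their crossing. Claim C now follows from Lemma 1(b).

*Proof of (i).* Suppose $M^+\subseteq S$. Then $\max D\in S$. Since $\sigma=\max S$ lies in $D$, we get $\sigma=\max D\in M^+$. As $\sigma$ belongs to both the cup and the cap, Claim C gives $M^+=\{\sigma\}$, so $\varepsilon^+=0$. Thus $|M\setminus S|\ge\varepsilon^+$ in all cases. By symmetry, $|M\setminus S'|\ge\varepsilon^-$.

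The sum $\delta+\delta'$ counts each line once for each of $S,S'$ that omits it. By Claims A and B, the lines of $R$ contribute at least $|R|-1$, and those of $D\setminus M$ at least $g$. The lines of $M$ contribute at least $\varepsilon^-+\varepsilon^+$. This proves (i).

*Proof of (ii).* By (2) and Claims A and B, the set $M\cap S\cap S'$ has at least $2q+1$ elements. Let $c$ be its $(q+1)$st smallest. Claim C gives $|M^+\cap S|\le2$. Since $q\ge2$, it follows that $c<b^+$. By symmetry, $c>b^-$. So $c$ appears on $E$ between $b^-$ and $b^+$, that is, on the bottom chain of $F$. ∎

## 6. Proof of the upper bound

If one of the greedy sweeps has rope-length at most $W$, we are done. Otherwise take $c$ from Lemma 7(ii), and let $e$ be its edge on the bottom chain of $F$.

Let $\rho$ and $\rho'$ be the numbers of red lines smaller and larger than $c$. Lemma 7(i) says that
$$(\rho+\varepsilon^--\delta)+(\rho'+\varepsilon^+-\delta')\le1-g .$$
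By symmetry, assume that the first bracket is at most the second. Then
$$g+2\rho+2\varepsilon^-\le2\delta+1,\qquad\text{and hence}\qquad \rho+\varepsilon^-\le\delta . \tag{4}$$
Lemma 7 and (2) also give
$$g+|R|+\varepsilon^-\le2q-1,\qquad d\ge q. \tag{5}$$

We use the sweep of Section 4 for the edge $e$. By Lemma 3 with $N=n-\delta$, every rope from $U$ upwards has length at most
$$\max\{n,\;2n-2-\delta+\rho-d\}\le 2n-2-q=W.$$

Now consider a rope from Lemma 5, with associated cell $K$.

**Case 1: $\varepsilon^-=1$.** By (5), $g+r_K\le2q-2$. By (4) and (2), $\rho\le q-2$. The length is at most
$$n+2+(2q-2)+(q-2)=n+3q-2\le W,$$
because $n\ge4q$.

**Case 2: $\varepsilon^-=0$ and $K$ is below $b^-=\min D$.** By the last part of Lemma 5 and by (5), the length is at most
$$n+2+g+|R|\le n+2q+1\le W,$$
because $n\ge3q+3$.

**Case 3: $\varepsilon^-=0$ and $K$ is above $b^-=\min D$.** To the left of the bottom chain of $F$, the rope $U$ coincides with $b^-$. So $K$ has no points over that range. From the start of that chain up to $e$, the rope $U$ follows the chain, and all red lines are weakly above it. From $e$ on, the red lines larger than $c$ are above $U$.

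Hence only red lines smaller than $c$ can meet $K$, so $r_K\le\rho$. By (4), the length is at most
$$n+2+g+2\rho\le n+3+2\delta\le n+2q+1\le W.$$

This proves $w(n)\le2n-2-\lfloor n/4\rfloor$ for all $n\ge9$. ∎

## 7. The matching lower bound

We adapt the construction of [1] to all $n\ge4$. Put $q=\lfloor n/4\rfloor$. Among the indices $2,\dots,n-1$, call the even ones red and the odd ones blue. Their numbers are $\alpha=\lfloor(n-1)/2\rfloor$ and $\beta=\lfloor n/2\rfloor-1$, so
$$\alpha+\beta=n-2,\qquad \beta\le\alpha\le\beta+1,\qquad \beta\le2q.$$
Put $k=\beta+1-q$ and $k'=\alpha-\beta+q$. These are positive and sum to $\alpha+1$. For the red index $h=2k'$, exactly $k$ red indices are at least $h$, and exactly $k'$ are at most $h$.

**Construction.** Take the straight lines
$$
\begin{aligned}
\text{red } i&:\quad y=(i-h)x+(i-h)^2+H,\\
\text{blue } i&:\quad y=(i-h)x-(i-h)^2/(8n),\\
\text{line } 1&:\quad y=H-L(x+1),\\
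\text{line } n&:\quad y=H+L(x-1).
\end{aligned}
$$
Every red line $i$ appears on the lower envelope of the red lines, near $x=-2(i-h)$, and line $h$ forms this envelope on $[-2,2]$. Every blue line appears on the upper envelope of the blue lines, and all crossings of two blue lines have $|x|\le1/4$.

Choose $H$ so large that the red envelope is above the blue one on $[-2n,2n]$. Then choose $L$ sufficiently large. Generic choices give a simple arrangement.

Let $\Pi$ be the convex region above all blue lines and below all red lines. Lines $1$ and $n$ cross $\Pi$ in nearly vertical edges $f_1$ and $f_n$, near $x=-1$ and $x=1$. They cut $\Pi$ into three faces:

* $F_{\rm left}$, whose top chain consists of $k$ red edges followed by $f_1$;
* $F_{\rm mid}$, whose bottom chain consists of $f_1$, an edge of every blue line, and $f_n$;
* $F_{\rm right}$, whose top chain consists of $f_n$ followed by $k'$ red edges.

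**A long rope.** In any sweep, let $\tau$ be the first rope with both $F_{\rm left}$ and $F_{\rm right}$ below it. The face $F_{\rm mid}$ is still above $\tau$, so $\tau$ contains $f_1$ and $f_n$. It also contains the whole top chain of the face just flipped, which is $F_{\rm left}$ or $F_{\rm right}$.

We cut $\tau$ at interior points of edges. A piece that meets $m$ lines has at least $m-1$ vertices, since each vertex introduces at most one new line. Let $p$ be a cut point in the closure of $\Pi$. There every blue line is weakly below $\tau$, and every red line is weakly above $\tau$.

* **From $s$ to $p$.** If this piece starts on line $j$, it meets $j$, all blue lines $i\le j$, and all red lines $i\ge j$. The colours alternate, so for every $j$ it meets at least $\alpha$ lines other than line $1$.
* **From $p$ to $t$.** If this piece ends on line $j$, it meets $j$, all blue lines $i\ge j$, and all red lines $i\le j$. For $j<n$ these are $\beta+1$ lines other than line $n$. For $j=n$ they are line $n$ and $\alpha$ other lines. So the piece meets at least $\beta+1$ lines in total, and at least $\alpha$ lines other than line $n$.
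* **From $f_1$ to $f_n$.** This piece starts above every blue line and runs weakly below the bottom chain of $F_{\rm mid}$. It meets all blue lines, as well as lines $1$ and $n$. So it has at least $\beta+1$ vertices.

Suppose $F_{\rm left}$ was flipped last. Cut $\tau$ inside the first edge of its top chain, inside $f_1$, and inside $f_n$. The last piece also meets line $n$. So the length of $\tau$ is at least
$$1+(\alpha-1)+k+(\beta+1)+\alpha=2n-2-q.$$

Suppose $F_{\rm right}$ was flipped last. Cut $\tau$ inside $f_1$, inside $f_n$, and inside the last edge of its top chain. The first piece also meets line $1$. So the length of $\tau$ is at least
$$1+\alpha+(\beta+1)+k'+\beta=2n-2+q-\beta\ge2n-2-q.$$

Thus $w(n)\ge2n-2-\lfloor n/4\rfloor$ for all $n\ge4$, with straight lines. For $n\le3$, every arrangement can be drawn with straight lines. Together with Section 6 and the values for $n\le8$ from [1], this proves the Theorem. ∎

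**Remark.** The lower-bound argument remains valid if flips may also be reversed, since it only examines the first rope above both $F_{\rm left}$ and $F_{\rm right}$. So allowing reversed flips, a variant raised in [1], does not change the worst-case rope-length.
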